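\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[centering,width=6in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{op}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\hdim}{dim_H}
\DeclareMathOperator{\Fdim}{dim_F}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Fourier dimension and the Brownian sheet]{Fourier dimension of the level sets and the graph of fractional Brownian sheets}
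\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Fourier dimension of the level sets and the graph of the $N$-parameter fractional Brownian sheet in $\R^d$, for all $N\ge2$, $d\ge1$ and every Hurst index $H\in(0,1)$. Let $\alpha=\max\{2,1+2H\}$. Almost surely, the graph has Fourier dimension $\min\{N,\alpha\}$, and if $Hd<N$, every level set has Fourier dimension $\min\{N-Hd,\alpha\}$. This settles, for these fields, Kahane's question whether level sets are Salem sets. In particular, the level sets of the real-valued Brownian sheet are Salem when $N=2$ and are not Salem when $N\ge3$. The lower bounds develop the integration by parts method of Lai and Lee, combined for $H<1/2$ with a change of the natural measure. The upper bounds come from an obstruction to Fourier decay that applies to all measures at once.
\end{abstract}

\maketitle

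\section{Introduction}

The level sets of the Brownian sheet have been studied since the 1970s. Adler \cite{Adler} showed that for the real-valued sheet with $N$ parameters they have Hausdorff dimension $N-1/2$, and Ehm \cite{Ehm} treated vector-valued sheets. Recall that the $(N,d)$ \emph{fractional Brownian sheet} with Hurst index $H\in(0,1)$ is the continuous centered Gaussian field $B=(B_1,\dots,B_d)$ on $\R^N$ whose components are independent, with covariance
\[
\E[B_k(s)B_k(t)]=\prod_{\ell=1}^N K(s_\ell,t_\ell),\qquad K(a,b)=\tfrac12\big(|a|^{2H}+|b|^{2H}-|a-b|^{2H}\big).
\]
The case $H=1/2$ is the \emph{Brownian sheet}, and the case $N=1$ is fractional Brownian motion (fBm). Since $B$ vanishes on the coordinate hyperplanes, we take its level sets and its graph over the open orthant:
\[
B^{-1}(x)=\{t\in(0,\infty)^N:B(t)=x\},\qquad \mathcal G(B)=\{(t,B(t)):t\in(0,\infty)^N\}.
\]
When $Hd<N$, the field has continuous local times and its level sets have Hausdorff dimension $N-Hd$; see \cite{XZ,AX,AWX}.

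Much less is known about the Fourier analysis of these sets. Write $\widehat\mu(\xi)=\int e^{-i\xi\cdot x}d\mu(x)$ and $\jb{\xi}=1+|\xi|$. The \emph{Fourier dimension} $\Fdim E$ of a Borel set $E\subset\R^n$ is the supremum of those $\beta\in[0,n]$ for which some non-zero finite positive measure concentrated on $E$ satisfies
\begin{equation}\label{decay}
|\widehat\mu(\xi)|\lesssim\jb{\xi}^{-\beta/2}.
\end{equation}
This bound is preserved when $\mu$ is multiplied by a smooth compactly supported function. One always has $\Fdim E\le\hdim E$, and $E$ is a \emph{Salem set} if equality holds; see \cite{Mattila}.

Kahane \cite{Kah} proved that fractional Brownian images of a fixed compact set are Salem. The same holds for images under the Brownian sheet \cite{KWX}; see \cite{WX} for fractional sheets. Kahane \cite{K93} also raised the problem, stated explicitly by Shieh and Xiao \cite[Question 2.15]{SX}, of whether the level sets and graphs of such random processes are Salem.

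For real-valued processes with one parameter there is by now a clear picture. Level sets of Brownian motion are Salem \cite{K83}, and so is the zero set of fBm \cite{Mukeru}. Graphs have Fourier dimension at most $1$, by a theorem of Fraser, Orponen and Sahlsten \cite{FOS}. The value $1$ is attained by Brownian motion (Fraser and Sahlsten \cite{FS}), by fBm with $H>1/2$ (Lai and Lee \cite{LL}), and by fBm with $H<1/2$ (Lee and Tindel \cite{LT}).

With several parameters, the closest work is that of Fraser and de Orellana \cite{FdO}. They computed the Fourier spectrum of the natural measure on the graph of the additive Brownian sheet, which is a sum of independent Brownian motions in separate variables. Such a computation concerns one measure, so it bounds the Fourier dimension of the set only from below. Geometric obstructions to Fourier decay are studied in \cite{Fraser}. As far as we know, the Fourier dimensions of the level sets and the graph of the Brownian sheet have not been determined before.

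\subsection{Main results.} Throughout the paper $N\ge2$, $d\ge1$, $0<H<1$, and
\[
\alpha=\max\{2,\,1+2H\},\qquad D=N-Hd.
\]

\begin{theorem}\label{th:level}
Suppose that $Hd<N$. Almost surely, for every $x\in\R^d$,
\[
\Fdim B^{-1}(x)=\min\{N-Hd,\ \alpha\},
\]
and $B^{-1}(x)$ is a Salem set if and only if $N-Hd\le\alpha$.
\end{theorem}

\begin{theorem}\label{th:graph}
Almost surely, $\Fdim\mathcal G(B)=\min\{N,\alpha\}$.
\end{theorem}

Thus the Fourier dimensions stay below $3$ however large the Hausdorff dimensions are, and the answer to Kahane's question for level sets depends on $N$ and $d$. For $H=1/2$ the result reads as follows.

\begin{corollary}
Almost surely, the graph of the $(N,d)$ Brownian sheet has Fourier dimension $2$. If $d<2N$, all its level sets have Fourier dimension $\min\{N-d/2,2\}$. They are Salem sets when $2N-4\le d<2N$, and none of them is a Salem set when $d<2N-4$.
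\end{corollary}

\subsection{Outline of the proof and its new ingredients.}
The lower bounds use Kahane's method of high moments, which we set up in Section \ref{S:prelim}. The $2q$-th moment of the Fourier transform of the graph measure is an oscillatory integral over $2q$ times, with amplitude
\begin{equation}\label{amp}
\exp\Big\{-\tfrac12\Var\Big(\sum_{j=1}^{2q}u_j\cdot B(t^j)\Big)\Big\}.
\end{equation}
We treat it with the main idea of Lai and Lee \cite{LL}, which is to integrate by parts in the time variables. Either a variable merges with a neighbor, or a derivative falls on \eqref{amp} and is controlled by Fa\`a di Bruno's formula. Local nondeterminism then bounds what remains.

The formula of \cite[Proposition 3.4]{LL} integrates once in each of $q$ alternate variables, and gives \eqref{decay} up to the exponent $1$. We need the exponent $\alpha\ge2$. In Section \ref{S:ibp} we therefore let variables merge within a small distance rather than exactly, and integrate by parts arbitrarily often in any variable that has not merged. The terms are organized as in the Mayer expansion of statistical mechanics \cite{Ruelle}. This gives the exponent $1+2H$.

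In Section \ref{S:main} we state our two key estimates and deduce the main theorems from them. Section \ref{S:var} contains the variance estimates. There we use H\"older's inequality to separate the coordinates, as in the work on local times in \cite{XZ,AWX}.

When $H<1/2$, the exponent $1+2H$ falls short of $\alpha$. In Section \ref{S:weight} we multiply the natural measure by a Gaussian likelihood ratio, under which the fine oscillations of $B$ in one coordinate are cancelled by slightly coarser oscillations in another. Each point must then merge in two coordinates, and the exponent becomes $2$. A reader interested only in $H\ge1/2$ may skip that section. The moment estimate is completed in Section \ref{S:moments}.

The upper bound, proved in Section \ref{S:obstruction}, must cover measures that depend on the sample path in an arbitrary way. We multiply the identity $(B_1-x_1)\mu=0$ by a high-frequency part of $B_1(t_1,1,\dots,1)$. After normalization, the resulting function vanishes on the level set, yet it converges to a positive function when tested against any measure with decay exponent above $\alpha$. We believe that this argument and the weight of Section \ref{S:weight} are new.

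\subsection{Open problems.} Our results leave two natural questions.

\begin{op}
Find the Fourier dimension of the level sets and the graph when the $N$ coordinates have different Hurst indices.
\end{op}

\begin{op}
Find the best possible rate of Fourier decay, including logarithmic factors, for measures on the level sets of the Brownian sheet.
\end{op}

\section{Preliminaries}\label{S:prelim}

We write $\|\cdot\|_p$ for the norm of $L^p(\PP)$. Implicit constants may depend on $N,d,H$, on the parameters $q,\varepsilon$, on fixed cutoff functions and on orders of differentiation. In almost sure statements they may also be random.

\subsection{Weighted measures on the graph.}
Let $T=[1,2]^N$. Fix a smooth function $\varphi\ge0$, not identically zero, supported in the interior of $T$.

\begin{definition}
Let $q\in\N$. A \emph{weight of order $q$} is a jointly measurable positive random field $w$ on $T$, defined with a copy of $B|_T$ on a Polish probability space, with the following property. For $n\le4q$, $\bt=(t^1,\dots,t^n)\in T^n$ and $\bu=(u_1,\dots,u_n)\in(\R^d)^n$, the quantity
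\[
G(\bu,\bt)=\E\Big[\prod_{j=1}^n w(t^j)e^{-iu_j\cdot B(t^j)}\Big]
\]
satisfies
\begin{equation}\label{weight}
0<G(\bu,\bt)\lesssim\exp\Big\{-\tfrac13\Var\Big(\sum_{j=1}^nu_j\cdot B(t^j)\Big)\Big\}.
\end{equation}
\end{definition}

The constant $w\equiv1$ is a weight of every order. Given a weight, let $\nu$ be the image of $w\varphi\,dt$ under $t\mapsto(t,B(t))$, so that
\[
\widehat\nu(\xi,u)=\int e^{-i\xi\cdot t-iu\cdot B(t)}w(t)\varphi(t)\,dt.
\]
Fix a smooth, radial, radially non-increasing function $\psi$ on $\R^d$ with $\psi(u)=1$ for $|u|\le1$ and $\psi(u)=0$ for $|u|\ge2$. The letter $U$ will range over $1,2,4,\dots$, and we always write
\[
V=U^{1/H}.
\]
Put $\psi_1=\psi$ and $A_1=\{|u|\le2\}$. For $U>1$ put $\psi_U(u)=\psi(u/U)-\psi(2u/U)$ and $A_U=\{U/2\le|u|\le2U\}$. To pass from the graph to the level sets we use
\[
Z_U(\xi,x)=(2\pi)^{-d}\int e^{iu\cdot x}\psi_U(u)\widehat\nu(\xi,u)\,du .
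\]
With $\check\psi$ the inverse Fourier transform of $\psi$, we have
\begin{equation}\label{partial}
\sum_{U'\le U}Z_{U'}(\xi,x)=\int e^{-i\xi\cdot t}\,U^d\check\psi\big(U(x-B(t))\big)w(t)\varphi(t)\,dt .
\end{equation}
Finally, let $\Phi(\bt)=\prod_{j=1}^{2q}\varphi(t^j)$ and
\[
\mathcal I(\xi,\bu)=\int_{T^{2q}}e^{-i\sum_j(-1)^j\xi\cdot t^j}\,G(\bu,\bt)\Phi(\bt)\,d\bt .
\]
Fubini's theorem gives
\begin{equation}\label{moment}
\begin{gathered}
\E|\widehat\nu(\xi,u)|^{2q}=\mathcal I\big(\xi,(-u,u,\dots,-u,u)\big),\\
\E|Z_U(\xi,x)|^{2q}\le\int_{A_U^{2q}}|\mathcal I(\xi,\bu)|\,d\bu .
\end{gathered}
\end{equation}

\subsection{From moments to almost sure statements.}

\begin{lemma}\label{L:as}
Let $2q\varepsilon\ge N+d+1$, $\gamma\in\R$ and $c_U>0$.
\begin{enumerate}
\item[\rm(i)] If $\|Z_U(\xi,x)\|_{2q}\lesssim c_U\jb{\xi}^{-\gamma}$ for all $U,\xi,x$, then almost surely $|Z_U(\xi,x)|\lesssim c_UU^\varepsilon\jb{x}^\varepsilon\jb{\xi}^{\varepsilon-\gamma}$ for all $U,\xi,x$.
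\item[\rm(ii)] If $\|\widehat\nu(\zeta)\|_{2q}\lesssim\jb{\zeta}^{-\gamma}$ on $\R^{N+d}$, then almost surely $|\widehat\nu(\zeta)|\lesssim\jb{\zeta}^{\varepsilon-\gamma}$ on $\R^{N+d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The random variable
\[
\Xi=\sum_UU^{-1}c_U^{-2q}\iint|Z_U(\xi,x)|^{2q}\jb{\xi}^{2q\gamma-N-1}\jb{x}^{-d-1}\,d\xi\,dx
\]
has finite expectation. The bounded function $Z_U$ has spectrum in $(-T)\times\{|u|\le2U\}$. It therefore equals its convolution with $k_1(\xi)U^dk_2(Ux)$, for fixed Schwartz functions $k_1,k_2$. By H\"older's inequality, for $A$ large,
\begin{align*}
|Z_U(\xi,x)|^{2q}&\lesssim U^d\iint|Z_U(\xi',x')|^{2q}\jb{\xi-\xi'}^{-A}\jb{x-x'}^{-A}\,d\xi'dx'\\
&\lesssim\Xi\,c_U^{2q}\,U^{d+1}\jb{x}^{d+1}\jb{\xi}^{N+1-2q\gamma}.
\end{align*}
This proves (i). For (ii), argue in the same way with $\int|\widehat\nu(\zeta)|^{2q}\jb{\zeta}^{2q\gamma-N-d-1}d\zeta$, using that $\nu$ has compact support.
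\end{proof}

\begin{lemma}\label{L:level}
If $\sum_UZ_U$ converges locally uniformly to $Z$, then for every $x$ there is a finite positive measure $\mu_x$ on $B^{-1}(x)\cap T$ with $\widehat{\mu_x}=Z(\cdot,x)$.
\end{lemma}

\begin{proof}
By \eqref{partial}, $Z(\xi,\cdot)$ is a continuous density of the image of $e^{-i\xi\cdot t}w\varphi\,dt$ under $B$. Restrict $w\varphi\,dt$ to $\{|B-x|<r\}$ and divide by the volume of a ball of radius $r$ in $\R^d$. The Fourier transform of this positive measure at $\xi$ is the average of $Z(\xi,\cdot)$ over the ball about $x$, and it tends to $Z(\xi,x)$ as $r\to0$. Hence these measures converge weakly. The limit is supported in $B^{-1}(x)\cap T$ because $B$ is continuous.
\end{proof}

\begin{lemma}\label{L:scaling}
Let $\dim$ denote $\Fdim$ or $\hdim$, and let $r>0$. Suppose that a copy of $B|_T$ on a Polish probability space satisfies, on an event of positive probability, $\dim(B^{-1}(y)\cap T)\ge\gamma$ for all $|y|\le r$. Then almost surely $\dim B^{-1}(x)\ge\gamma$ for all $x\in\R^d$.
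\end{lemma}

\begin{proof}
By Lusin's theorem, there is a compact set $\mathcal K\subset C(T,\R^d)$ of paths with the stated property such that $\PP(B|_T\in\mathcal K)>0$. The map $(\mathcal Sf)(t)=2^{-NH}f(2t)$ preserves the Gaussian law of $B$ on the orthant. It is mixing, since $2^{-nH}K(a,2^nb)\to0$ for $a,b>0$. So almost surely $(\mathcal S^nB)|_T\in\mathcal K$ for infinitely many $n$. Given $x$, take such an $n$ for which $y=2^{-nNH}x$ satisfies $|y|\le r$. Then $B^{-1}(x)$ contains the dilate by $2^n$ of $(\mathcal S^nB)^{-1}(y)\cap T$.
\end{proof}

\subsection{Decomposition of the covariance.}
We call a kernel on $[1,2]^2$ \emph{smooth at scale $\eta$} if it equals $\langle\gamma(a),\gamma(b)\rangle$ for a smooth curve $\gamma$ in a real Hilbert space with $\|\gamma^{(p)}\|\lesssim\eta^{H-p}$ for all $p\ge1$. The following is a finite range decomposition of a familiar type; compare \cite{HS}.

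\begin{lemma}\label{L:decomp}
For $0<\eta\le1$ we can write $K(a,b)=K^\eta(a,b)+\rho_\eta(a-b)$ on $[1,2]^2$, where:
\begin{enumerate}
\item[\rm(i)] $\rho_\eta$ is even, vanishes outside $(-\eta,\eta)$, and $|\rho_\eta|\le\rho_\eta(0)=c_1\eta^{2H}$ with $c_1>0$;
\item[\rm(ii)] $K^\eta$ is smooth at scale $\eta$, and so is $K^\eta-K^{\eta'}$ for $\eta<\eta'\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be real, even, smooth and supported in $[-\frac12,\frac12]$, with $\int g^2=1$, and let $k=g*g$. By scaling, $\frac12|a|^{2H}=c\int_0^\infty r^{2H-1}(1-k(a/r))\,dr$ for some $c>0$. Hence
\[
K(a,b)=c\int_0^\infty r^{2H-1}\Big[k\Big(\frac{a-b}r\Big)-k\Big(\frac ar\Big)-k\Big(\frac br\Big)+1\Big]dr .
\]
The function $\rho_\eta(a)=c\int_0^\eta r^{2H-1}k(a/r)\,dr$ satisfies (i). For $a,b\ge1$, the part $r<\eta$ of the last display is $\rho_\eta(a-b)+\rho_\eta(0)$. So $K^\eta$ is given by the curve
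\[
\gamma(a)=\Big(\sqrt c\,r^{H-1}\big[g\big(\tfrac{a-z}r\big)-g\big(\tfrac zr\big)\big],\ \sqrt{\rho_\eta(0)}\Big)\in L^2\big((\eta,\infty)\times\R,\,dr\,dz\big)\oplus\R ,
\]
and $\|\gamma^{(p)}\|^2\lesssim\int_\eta^\infty r^{2H-1-2p}dr\lesssim\eta^{2H-2p}$. For $K^\eta-K^{\eta'}$, use $\sqrt c\,r^{H-1}g(\frac{a-z}r)$ on $\eta<r<\eta'$.
\end{proof}

\section{Integration by parts in the unmerged variables}\label{S:ibp}

Let $s_{(1)}\le\dots\le s_{(2q)}$ be the increasing rearrangement of $\bs\in[1,2]^{2q}$, and put $s_{(0)}=0$. The \emph{gaps} of $\bs$ are the numbers $h_j=s_{(j)}-s_{(j-1)}$. A configuration $\bt\in T^{2q}$ has gaps $h^\ell_j$ in each coordinate $\ell$. We denote by $E_m(\delta)$ the set of $\bt$ for which at least $m$ of these $2qN$ gaps are at most $\delta$.

A \emph{bond} is a two-element subset of $\{1,\dots,2q\}$, and $\Gamma$ will range over all sets of bonds. An index is \emph{free} for $\Gamma$ if it belongs to no bond of $\Gamma$. We call $\Gamma$ \emph{covering} if it has no free index. Otherwise $j(\Gamma)$ denotes its smallest free index.

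\begin{proposition}\label{P:ibp}
Let $F=\sum_\Gamma F_\Gamma$, where each $F_\Gamma$ is bounded, measurable and compactly supported in $(1,2)^{2q}$. Suppose that:
\begin{enumerate}
\item[\rm(1)] $F_\Gamma(\bs)=0$ unless $|s_i-s_j|\le\delta$ for all $\{i,j\}\in\Gamma$;
\item[\rm(2)] if $j$ is free for $\Gamma$, then $F_\Gamma$ is smooth in $s_j$ and $|\partial_{s_j}^pF_\Gamma|\lesssim\eta^{-p}$ for all $p\ge1$.
\end{enumerate}
Let $\lambda\ne0$ and $e_\lambda(\bs)=e^{-i\lambda\sum_j(-1)^js_j}$. Then for every $p\ge1$,
\begin{equation}\label{ibp}
\int e_\lambda F\,d\bs=\sum_{\Gamma\ \mathrm{covering}}\int e_\lambda F_\Gamma\,d\bs+\sum_{\Gamma\ \mathrm{not\ covering}}\frac{(-1)^{pj(\Gamma)}}{(i\lambda)^p}\int e_\lambda\,\partial^p_{s_{j(\Gamma)}}F_\Gamma\,d\bs ,
\end{equation}
and the second sum is $O(|\eta\lambda|^{-p})$. If $\Gamma$ is covering, then $\#\Gamma\ge q$, and $F_\Gamma(\bs)=0$ unless at least $q$ gaps of $\bs$ are at most $\delta$.
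\end{proposition}

\begin{proof}
For each $\Gamma$ that is not covering, integrate by parts $p$ times in $s_{j(\Gamma)}$. There are no boundary terms, so \eqref{ibp} follows, and (2) bounds the second sum. Let $\Gamma$ be covering. Each bond contains two indices, so $\#\Gamma\ge q$. If $F_\Gamma(\bs)\ne0$, every $s_j$ is within $\delta$ of another coordinate, and is therefore an endpoint of a gap of length at most $\delta$. Each gap has two endpoints, so there are at least $q$ such gaps.
\end{proof}

The covering terms play the role of the boundary terms in \cite{LL}, in which neighboring variables coincide.

\section{The level sets and the graph}\label{S:main}

The main theorems rest on the following two results.

\begin{theorem}\label{th:moments}
For every $\varepsilon\in(0,\frac14)$ and $q\in\N$, there is a weight of order $q$ such that, for all $\beta\in[0,\alpha]$ and all $\xi$ and $U$,
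\begin{align}
\|\widehat\nu(\xi,u)\|_{2q}&\lesssim V^{(\beta-N)/2}\jb{\xi}^{3\varepsilon-\beta/2}&&\text{for }u\in A_U,\label{m:graph}\\
\|Z_U(\xi,x)\|_{2q}&\lesssim V^{(\beta-D)/2}\jb{\xi}^{3\varepsilon-\beta/2}&&\text{for }x\in\R^d,\text{ if }Hd<N.\label{m:level}
\end{align}
These bounds hold with $w\equiv1$ if $H\ge1/2$ or if $\beta=0$.
\end{theorem}

\begin{theorem}\label{th:obstruction}
The following holds almost surely. If $\mu$ is a finite positive measure with compact support in $(0,\infty)^N$, and both $\mu$ and $B_1\mu$ satisfy \eqref{decay} for some $\beta>\alpha$, then $\mu=0$.
\end{theorem}

They are proved in Sections \ref{S:moments} and \ref{S:obstruction}. We first show how they are used.

\begin{proof}[Proof of Theorem \ref{th:graph}, given Theorems \ref{th:moments} and \ref{th:obstruction}]
Let $\beta=\min\{N,\alpha\}$, let $\varepsilon$ be small, and take $q$ with $2q\varepsilon\ge N+d+1$. Apply \eqref{m:graph} with exponent $\beta$ if $|\xi|\ge|u|$, and with exponent $0$ otherwise. Since $V\gtrsim\jb{u}$, we get $\|\widehat\nu(\zeta)\|_{2q}\lesssim\jb{\zeta}^{3\varepsilon-\beta/2}$. By Lemma \ref{L:as}(ii), the graph of the copy of $B|_T$ has Fourier dimension at least $\beta-8\varepsilon$ almost surely. By Lusin's theorem, this property holds on a $\sigma$-compact set of paths of full measure, so it also holds for $B$. Letting $\varepsilon\to0$ gives the lower bound.

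Conversely, suppose that a non-zero measure $\sigma$ on $\mathcal G(B)$ satisfies \eqref{decay} for some $\beta$. After multiplying by a cutoff, we may assume that its support is a compact subset of $(0,\infty)^N\times\R^d$. Let $\mu$ be its projection to $\R^N$. Then $B_1\mu$ is the projection of $x_1\sigma$, so both $\mu$ and $B_1\mu$ satisfy \eqref{decay}. Theorem \ref{th:obstruction} gives $\beta\le\alpha$.

It remains to show $\beta\le N$, which is the analogue of the bound in \cite{FOS}. If $\beta>N$, then $\mu=f\,dt$ with $f\in L^2$, and $\widehat\sigma(\cdot,u)$ is the Fourier transform of $fe^{-iu\cdot B}$. Plancherel's theorem gives $\int|f|^2\lesssim\jb{u}^{N-\beta}$ for all $u$. Thus $f=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:level}, given Theorems \ref{th:moments} and \ref{th:obstruction}]
\emph{Lower bound.} Let $0\le\beta<\min\{D,\alpha\}$, let $\varepsilon<(D-\beta)/2$ be small, and take $q$ with $2q\varepsilon\ge N+d+1$. By \eqref{m:level} and Lemma \ref{L:as}(i), almost surely
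\begin{equation}\label{asZ}
|Z_U(\xi,x)|\lesssim V^{\varepsilon+(\beta-D)/2}\jb{x}^\varepsilon\jb{\xi}^{4\varepsilon-\beta/2}\quad\text{for all }U,\xi,x.
\end{equation}
This is summable in $U$. Lemma \ref{L:level} therefore gives measures $\mu_x$ on $B^{-1}(x)\cap T$ that satisfy \eqref{decay} with exponent $\beta-8\varepsilon$. Their total mass $Z(0,x)$ is continuous in $x$. By \eqref{m:level} the series for $Z(0,0)$ converges in $L^1(\PP)$, so \eqref{weight} gives
\[
\E Z(0,0)=(2\pi)^{-d}\iint G(u,t)\varphi(t)\,du\,dt>0 .
\]
Hence there is $r>0$ such that, with positive probability, $\mu_y\ne0$ for all $|y|\le r$. Apply Lemma \ref{L:scaling}, and let $\varepsilon\to0$ and $\beta\to\min\{D,\alpha\}$ along sequences. Almost surely, $\Fdim B^{-1}(x)\ge\min\{D,\alpha\}$ for all $x$.

\emph{Hausdorff dimension.} We check that the known value $D$ holds at all levels simultaneously. Take $w\equiv1$ and $\beta=0$ above. The density $Z(0,\cdot)$ of the image of $\varphi\,dt$ is continuous with compact support, hence bounded. Let $T_0$ be a closed cube on which $\varphi>0$. Since $B$ is locally H\"older continuous of every order $H'<H$, the $r$-neighborhood of $B^{-1}(x)\cap T_0$ has volume $O(r^{H'd})$ as $r\to0$. So this set has dimension at most $D$. A diagonal dilation of the parameter changes the law of $B$ only by a constant factor, and countably many such dilates of $T_0$ cover the orthant. Hence $\hdim B^{-1}(x)\le D$ for all $x$.

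For the reverse inequality, split $\widehat{\mu_x}=\sum_{U'}Z_{U'}(\cdot,x)$ at $U'=U$. By \eqref{partial}, Plancherel's theorem and the boundedness of $Z(0,\cdot)$, the sum over $U'\le U$ has squared $L^2(\R^N)$ norm $O(U^d)=O(V^{N-D})$. Using \eqref{asZ} for the other terms, we obtain for each $x$
\[
\int_{|\xi|\le V}|\widehat{\mu_x}(\xi)|^2d\xi\lesssim V^{N-D+10\varepsilon}.
\]
As $\varepsilon$ is arbitrary, $\mu_x$ has finite $s$-energy for all $s<D$. Lemma \ref{L:scaling} now gives $\hdim B^{-1}(x)\ge D$ for all $x$.

\emph{Upper bound.} We have $\Fdim B^{-1}(x)\le\hdim B^{-1}(x)=D$. If a non-zero measure $\mu$ on $B^{-1}(x)$ satisfies \eqref{decay}, we may assume that it has compact support in the orthant. Since $B_1\mu=x_1\mu$, Theorem \ref{th:obstruction} gives $\beta\le\alpha$. Both assertions of the theorem follow.
\end{proof}

\section{Variance estimates for the sheet}\label{S:var}

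We use the following form of the local nondeterminism of a real fBm $b$. It is \cite[Proposition 7.6]{LL}, and derives from work of Berman \cite{Berman} and Pitt \cite{Pitt}. For each $n$ there is $c_{n,H}>0$ such that, for $0=s_0<s_1<\dots<s_n$ and real $a_j$,
\begin{equation}\label{lnd}
\Var\Big(\sum_{j=1}^na_jb(s_j)\Big)\ge c_{n,H}\sum_{j=1}^n(a_j+\dots+a_n)^2(s_j-s_{j-1})^{2H}.
\end{equation}
We discard the null set of $\bt\in T^{2q}$ that have a zero gap. Let $y^\ell_j$ be the sum of those $u_i$ for which $t^i_\ell$ has rank at least $j$ in the increasing order of $t^1_\ell,\dots,t^{2q}_\ell$. Put
\[
Q_\ell(\bu,\bt)=\sum_{j=1}^{2q}|y_j^\ell|^2(h_j^\ell)^{2H}.
\]

\begin{lemma}\label{L:lnd}
We have $\Var\big(\sum_{j=1}^{2q}u_j\cdot B(t^j)\big)\gtrsim\sum_{\ell=1}^NQ_\ell(\bu,\bt)$.
\end{lemma}

\begin{proof}
The components of $B$ are independent, so we may take $d=1$. The covariance matrix of $(B(t^j))_j$ is the entrywise product of the matrices $M_\ell=(K(t^i_\ell,t^j_\ell))_{i,j}$. Let $J$ be the matrix with all entries $1$. Keeping only the first term in \eqref{lnd} shows that $M_\ell\ge cJ$ as quadratic forms. By the Schur product theorem, the covariance matrix is at least $c^{N-1}M_\ell$ for each $\ell$. Apply \eqref{lnd} to $M_\ell$ and average over $\ell$.
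\end{proof}

The next estimate shows that each short gap gains a factor $\delta V$.

\begin{proposition}\label{P:vertical}
For any weight of order $q$, any $0\le m\le2q$ and any $\delta>0$,
\begin{align*}
\int_{E_m(\delta)}G(\bu,\bt)\,d\bt&\lesssim V^{-qN}(\delta V)^m&&\text{for }\bu\in A_U^{2q},\\
\int_{A_U^{2q}}\int_{E_m(\delta)}G(\bu,\bt)\,d\bt\,d\bu&\lesssim V^{-qD}(\delta V)^m&&\text{if }Hd<N.
\end{align*}
\end{proposition}

\begin{proof}
Let $\bu\in A_U^{2q}$. The difference $y^\ell_{2k-1}-y^\ell_{2k}$ is one of the $u_i$. So if $U>1$, one of these two vectors has length at least $U/4$. By \eqref{weight} and Lemma \ref{L:lnd}, for some $c>0$,
\[
G(\bu,\bt)\lesssim\prod_{\ell=1}^NP(h^\ell)e^{-cQ_\ell},\qquad P(h)=\prod_{k=1}^q\Big(e^{-c(Vh_{2k-1})^{2H}}+e^{-c(Vh_{2k})^{2H}}\Big).
\]
This also holds for $U=1$, because then $P\gtrsim1$. The substitution $\bu\mapsto(y^\ell_j)_j$ preserves volume, and $|y_j^\ell|\lesssim U$. H\"older's inequality therefore gives
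\[
\int_{A_U^{2q}}\prod_\ell e^{-cQ_\ell}\,d\bu\le\prod_\ell\Big(\int_{A_U^{2q}}e^{-cNQ_\ell}\,d\bu\Big)^{1/N}\lesssim\prod_{\ell,j}\min\{V,1/h^\ell_j\}^{Hd/N}.
\]
For both assertions it now suffices to show that, for $0\le\kappa<1$,
\begin{equation}\label{gapint}
\int_{E_m(\delta)}\prod_\ell\Big(P(h^\ell)\prod_j\min\{V,1/h_j^\ell\}^\kappa\Big)d\bt\lesssim V^{-qN(1-\kappa)}(\delta V)^m .
\end{equation}
Indeed, they are the cases $\kappa=0$ and $\kappa=Hd/N$.

Fix the order of the points in each coordinate, a choice of $m$ gaps required to be at most $\delta$, and one term in the expansion of $\prod_\ell P(h^\ell)$. There are boundedly many choices. Use the gaps as variables, each ranging over $[0,2]$. Exactly $qN$ gaps carry an exponential factor, and each of these contributes $O(V^{\kappa-1})$. Every other gap contributes at most $\int_0^2h^{-\kappa}dh\lesssim1$. A gap restricted to $[0,\delta]$ contributes at most $\delta V^\kappa$, which is at most $\delta V$ times either of these two bounds. This proves \eqref{gapint}.
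\end{proof}

\section{A compensating weight for $H<1/2$}\label{S:weight}

Fix $\varepsilon$ and $q$. For a small number $r_1>0$, to be chosen below, put
\[
r_{m+1}=r_m^{1+\varepsilon},\qquad\theta_m=(r_{m+1}/r_m)^H,\qquad\Theta=\sum_{m\ge1}\theta_m .
\]
Then $\Theta\to0$ as $r_1\to0$, and we may assume $r_{m+1}\le r_m/3$.

\subsection{Construction of the weight.}
On $[1,2]^2$ let $K_0=K^{r_1}$ and $K_m=K^{r_{m+1}}-K^{r_m}$ for $m\ge1$. By Lemma \ref{L:decomp}, $K=\sum_{m\ge0}K_m$ uniformly, and $K_m$ is smooth at scale $r_{m+1}$. For $m\ge1$, $K_m(a,b)$ depends only on $a-b$ and vanishes for $|a-b|\ge r_m$. Telescoping gives
\[
K^{\otimes N}=K_0^{\otimes N}+\sum_{m\ge1}\sum_{\ell=1}^N(K^{r_m})^{\otimes(\ell-1)}\otimes K_m\otimes(K^{r_{m+1}})^{\otimes(N-\ell)}.
\]
Take independent continuous centered Gaussian fields $Y_0$ and $Y_{k,m}$ on $T$, for $1\le k\le N$ and $m\ge1$, each with $d$ independent components. The components of $Y_0$ have covariance $K_0^{\otimes N}$. Those of $Y_{k,m}$ have as covariance the term $(m,\ell)$ above with $\ell\equiv k+m\pmod N$. We call this $\ell$ the \emph{direction} of $Y_{k,m}$. By the It\^o--Nisio theorem,
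\[
B=Y_0+\sum_{m,k}Y_{k,m}
\]
converges uniformly almost surely, and it is a copy of $B|_T$. We shall use two facts.
\begin{enumerate}
\item[(F1)] If $Y_{k,m}$ has direction $\ell$ and $|s_\ell-t_\ell|\ge r_m$, then $Y_{k,m}(s)$ and $Y_{k,m}(t)$ are uncorrelated.
\item[(F2)] $Y_{k,m}$ and $Y_{k,m+1}$ have different directions, since $N\ge2$.
\end{enumerate}

Let $v_{k,m}(t)$ be the variance of a component of $Y_{k,m}(t)$, and define
\[
\tau_{k,m}=\sum_{i\ge0}(-1)^iv_{k,m+i},\qquad S_{k,m}=\sum_{i\ge0}Y_{k,m+i}.
\]
Then $\tau_{k,m}+\tau_{k,m+1}=v_{k,m}$. We have $K^r(a,a)=a^{2H}-c_1r^{2H}$ and $K_m(a,a)=c_1r_m^{2H}(1-\theta_m^2)$. So for small $r_1$, the functions $r_m^{-2H}v_{k,m}$ and $r_m^{-2H}\tau_{k,m}$ lie between two positive constants and have bounded derivatives of each order, uniformly in $k$, $m$ and $r_1$.

Let $p_v$ be the centered Gaussian density on $\R^d$ with covariance $vI$. Our weight is
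\begin{equation}\label{w}
w(t)=\prod_{k=1}^N\prod_{m\ge1}\frac{p_{\tau_{k,m}(t)}(S_{k,m}(t))}{p_{v_{k,m}(t)}(Y_{k,m}(t))}.
\end{equation}
Suppressing $k$ and $t$, the logarithm of a factor is
\[
\frac d2\log\Big(1+\frac{\tau_{m+1}}{\tau_m}\Big)-\frac{\tau_{m+1}|Y_m|^2}{2v_m\tau_m}-\frac{Y_m\cdot S_{m+1}}{\tau_m}-\frac{|S_{m+1}|^2}{2\tau_m}.
\]
Consequently
\begin{equation}\label{logw}
\log w(t)=\sum_{k,m}\theta_m\,P_{k,m}\big(t;\ r_m^{-H}Y_{k,m}(t),\ r_{m+1}^{-H}S_{k,m+1}(t)\big),
\end{equation}
where $P_{k,m}(t;\cdot,\cdot)$ is a constant plus a quadratic form. Its coefficients, and their derivatives of each order in $t$, are bounded uniformly in $k$, $m$ and $r_1$. Its two Gaussian arguments have uniformly bounded variances. In particular, the series converges absolutely almost surely for each $t$.

\begin{lemma}\label{L:tilt}
If $r_1$ is small enough, then $w$ is a weight of order $q$. Moreover, for each $t$, $w(t)\PP$ is a probability measure under which $Y_0(t)$ and all the $S_{k,m}(t)$ are independent, and $S_{k,m}(t)$ has density $p_{\tau_{k,m}(t)}$.
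\end{lemma}

\begin{proof}
Let $\zeta=(\zeta_i)$ be an orthonormal basis of the underlying Gaussian space. A product $XX'$ of two elements of that space is a quadratic form in $\zeta$ with trace norm at most $\|X\|_2\|X'\|_2$. By \eqref{logw}, for $n\le4q$,
\[
\prod_{j=1}^nw(t^j)=\exp\big\{c_0-\tfrac12\langle A\zeta,\zeta\rangle\big\},\qquad|c_0|+\|A\|_{\rm tr}\le Cq\Theta,
\]
where $A$ is symmetric and $C$ does not depend on $r_1$. Choose $r_1$ so that $Cq\Theta\le\frac12$. Write $\sum_ju_j\cdot B(t^j)=\langle z,\zeta\rangle$. Diagonalizing $A$ gives
\[
G(\bu,\bt)=e^{c_0}\det(I+A)^{-1/2}\exp\big\{-\tfrac12\langle(I+A)^{-1}z,z\rangle\big\}.
\]
Since $(I+A)^{-1}\ge\frac23I$ and $\det(I+A)\ge\frac12$, we obtain \eqref{weight}.

Next fix $t$. Let $w^M$ be the product \eqref{w} over $m\le M$, with $S_{k,m}$ replaced by $S^M_{k,m}=\sum_{i=m}^MY_{k,i}$. The map from $(Y_{k,m})_{m\le M}$ to $(S^M_{k,m})_{m\le M}$ has Jacobian $1$. So $w^M\PP$ is a probability measure under which $Y_0$ and the $S^M_{k,m}$, $m\le M$, are independent, the latter with densities $p_{\tau_{k,m}}$. The representation \eqref{logw} also applies to $w^M$. It shows that $w^M\to w$ in probability and, by the computation above, that $w^M$ is bounded in $L^2$. Hence $w^M\to w$ in $L^1$. As $S^M_{k,m}\to S_{k,m}$ in probability, the second assertion follows.
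\end{proof}

From now on $r_1$ is fixed in this way.

\subsection{Cancellation of the fine scales.}
We state the remaining results for the first coordinate. Their proofs apply to any coordinate. Given $t\in T$ and $n\ge1$, divide the variables $Y_0(t)$, $Y_{k,m}(t)$ into three families:
\begin{itemize}
\item $\mathcal F$ consists of those with direction $1$ and $m>n$;
\item $\mathcal O$ consists of those with another direction and $m\ge n$;
\item $\mathcal C$ consists of the rest, including $Y_0(t)$.
\end{itemize}
Averaging over $\mathcal O$ removes all dependence on $\mathcal F$:

\begin{lemma}\label{L:cancel}
For every $u\in\R^d$,
\[
\E\big[w(t)e^{-iu\cdot B(t)}\,\big|\,\mathcal C,\mathcal F\big]=\E\big[w(t)e^{-iu\cdot B(t)}\,\big|\,\mathcal C\big].
\]
\end{lemma}

\begin{proof}
We have $Y_{k,m}=S_{k,m}-S_{k,m+1}$ and $B=Y_0+\sum_kS_{k,1}$. By (F2), different members of $\mathcal F$ involve disjoint pairs of the variables $S_{k,m}$, all with $m>n$. None of these variables enters $\mathcal C$ or $B$. Indeed, the only candidate is $S_{k,n+1}$. It enters $\mathcal C$ only if $Y_{k,n}$ has direction $1$, and then $Y_{k,n+1}\notin\mathcal F$.

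By Lemma \ref{L:tilt}, under $w(t)\PP$ the family $\mathcal F$ is therefore independent of $(\mathcal C,B(t))$. Its members are independent, with variances $\tau_{k,m}+\tau_{k,m+1}=v_{k,m}$, so it has the same law as under $\PP$. Thus, for bounded measurable $f_1,f_2$,
\[
\E\big[w(t)e^{-iu\cdot B(t)}f_1(\mathcal C)f_2(\mathcal F)\big]=\E\big[w(t)e^{-iu\cdot B(t)}f_1(\mathcal C)\big]\,\E f_2(\mathcal F).
\]
Since $\mathcal C$ and $\mathcal F$ are independent under $\PP$, this is the claim.
\end{proof}

\begin{proposition}\label{P:smooth}
Let $n\ge1$, $\eta=r_{n+1}$, $1\le j\le2q$ and $|u_j|\le2\eta^{-H}$. On each of the two sets of $\bt\in T^{2q}$ defined by
\begin{enumerate}
\item[\rm(a)] $|t^i_1-t^j_1|>\eta$ for all $i\ne j$,
\item[\rm(b)] $|t^i_\ell-t^j_\ell|>r_n$ for all $i\ne j$ and all $\ell\ge2$,
\end{enumerate}
the function $G(\bu,\bt)$ is smooth in $s=t^j_1$, and $|\partial_s^pG|\lesssim\eta^{-p}$ for all $p\ge0$, uniformly in $n$.
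\end{proposition}

\begin{proof}
We shall replace some of the Gaussian variables attached to $t^j$ without changing $G$. The new variables $\widetilde Y_0,\widetilde Y_{k,m}$ and their sum $\widetilde B$ will be smooth $L^2(\PP)$-valued functions of $s$, with
\begin{equation}\label{der}
\|\partial_s^p\widetilde Y_{k,m}\|_2\lesssim r_m^H\eta^{-p},\qquad\|\partial_s^p\widetilde B\|_2\lesssim\eta^{H-p}\qquad(p\ge1).
\end{equation}

{\bf Case (a).} The first tensor factor in the covariance of $Y_{k,m}$ is a sum of some of the kernels $K_0,K_1,\dots$. Separating the indices at most $n$ from those above $n$, we may realize $Y_{k,m}$ as an independent sum $Y^\flat_{k,m}+Y^\sharp_{k,m}$. By (a), $Y^\sharp_{k,m}(t^j)$ is independent of the values of $Y^\sharp_{k,m}$ at the other points. Its variance does not depend on $s$. We may therefore replace it by a new independent Gaussian vector of that variance, the same for all $s$.

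Only $Y^\flat_{k,m}$ now contributes to the derivatives. If the direction is $1$, this field is zero for $m>n$, and for $m\le n$ its $p$-th derivative has norm $O(r_{m+1}^{H-p})=O(r_m^H\eta^{-p})$. If the direction is $\ell\ne1$, its first factor is $K^r$ with $r\ge\eta$, and its $\ell$-th factor is $O(r_m^{2H})$ on the diagonal. This gives the same bound. Finally, $Y_0+\sum Y^\flat_{k,m}$ has covariance $K^\eta\otimes K^{\otimes(N-1)}$. Hence \eqref{der} holds.

{\bf Case (b).} Consider the three families at $t^j$. By (b) and (F1), $\mathcal O$ is independent of all the other variables that occur in $G$. Integrate it out. By Lemma \ref{L:cancel}, the $j$-th factor of $G$ becomes its conditional expectation given $\mathcal C$. The same outcome is obtained if we first replace each member $Y_{k,m}(t^j)$ of $\mathcal O\cup\mathcal F$ by $v_{k,m}(t^j)^{1/2}\zeta_{k,m}$, with new independent standard Gaussian vectors $\zeta_{k,m}$, and then integrate these out. So this replacement does not change $G$.

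The derivatives of the replaced variables have norm $O(r_m^H)$. The variables $Y_{k,m}$ in $\mathcal C$ have $m\le n$, and satisfy the first bound in \eqref{der} as in Case (a). The sum of the members of $\mathcal C$ is an independent summand of a field with covariance $(K^\eta)^{\otimes N}$. This gives the second bound.

In both cases let $\widetilde w$ be defined by \eqref{logw} with the new variables, and put $\Psi=\log\widetilde w-iu_j\cdot\widetilde B$. By \eqref{der}, the normalized Gaussian arguments in \eqref{logw} have $p$-th derivatives of size $O(\eta^{-p})$ in every $L^b(\PP)$, $b<\infty$. Since $\Theta<\infty$ and $|u_j|\le2\eta^{-H}$, it follows that $\|\partial^p_s\Psi\|_b\lesssim\eta^{-p}$ for $p\ge1$. Also $\|e^\Psi\|_{4q}\lesssim1$ by \eqref{weight}, because $\widetilde w$ has the law of $w(t^j)$. By Fa\`a di Bruno's formula and H\"older's inequality, $e^\Psi$ is a smooth $L^{2q}(\PP)$-valued function of $s$ with $\|\partial_s^pe^\Psi\|_{2q}\lesssim\eta^{-p}$. The other $2q-1$ factors of $G$ do not depend on $s$ and are bounded in $L^{2q}(\PP)$. The proposition follows.
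\end{proof}

\section{Proof of Theorem \ref{th:moments}}\label{S:moments}

By \eqref{moment} and Proposition \ref{P:vertical} with $m=0$, every weight of order $q$ satisfies
\begin{equation}\label{vert}
\|\widehat\nu(\xi,u)\|_{2q}\lesssim V^{-N/2}\quad(u\in A_U),\qquad\|Z_U(\xi,x)\|_{2q}\lesssim V^{-D/2}\quad(Hd<N).
\end{equation}
This proves the theorem when $\beta=0$ and when $\xi$ is bounded. So let $R=|\xi|$ be large. The argument is the same for each coordinate, and we assume $|\xi_1|\ge R/\sqrt N$. Write $s_j=t^j_1$. We estimate the $\bs$-integral in $\mathcal I(\xi,\bu)$, keeping $\bu\in A_U^{2q}$ and all the other coordinates fixed.

\smallskip
{\bf Case 1: $H\ge1/2$.} Take $w\equiv1$ and $\delta=\eta=R^{\varepsilon-1}$, and suppose that $\delta V\le1$. Then
\[
G=\exp\Big\{-\tfrac12\sum_{i,j}a_{ij}K(s_i,s_j)\Big\},\qquad a_{ij}=(u_i\cdot u_j)\prod_{\ell\ge2}K(t^i_\ell,t^j_\ell).
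\]
The matrix $(a_{ij})$ is positive semidefinite, so $a_{ij}=\langle e_i,e_j\rangle$ for vectors with $\|e_j\|\lesssim U$. Let $\gamma$ be the curve representing $K^\eta$, and put $X(\bs)=\sum_je_j\otimes\gamma(s_j)$. By Lemma \ref{L:decomp}, $G=G_0\prod_{i<j}(1+f_{ij})$, where
\[
G_0=\exp\Big\{-\tfrac12\|X\|^2-\tfrac12\rho_\eta(0)\sum_ja_{jj}\Big\},\qquad f_{ij}=e^{-a_{ij}\rho_\eta(s_i-s_j)}-1 .
\]
Here $f_{ij}=0$ unless $|s_i-s_j|\le\delta$. Since $|a_{ij}\rho_\eta|\lesssim(\delta V)^{2H}\le1$, we have $|f_{ij}|\lesssim(\delta V)^{2H}$ and $G_0\lesssim G$.

For $p\ge1$ we have $\|\partial^p_{s_j}X\|\lesssim U\eta^{H-p}\le\eta^{-p}$, and so $\big|\partial_{s_j}^p\|X\|^2\big|\lesssim\eta^{-p}(1+\|X\|)$. Fa\`a di Bruno's formula yields
\[
|\partial_{s_j}^pG_0|\lesssim\eta^{-p}(1+\|X\|)^pe^{-\|X\|^2/2}\lesssim\eta^{-p}.
\]
Thus Proposition \ref{P:ibp} applies to $F_\Gamma=\Phi\,G_0\prod_{\{i,j\}\in\Gamma}f_{ij}$, with $\lambda=\xi_1$ and $|\eta\lambda|\gtrsim R^\varepsilon$. For covering $\Gamma$ we have $|F_\Gamma|\lesssim(\delta V)^{2Hq}G$. Integrating over the other coordinates, we get for every $A>0$
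\begin{equation}\label{case1}
|\mathcal I(\xi,\bu)|\lesssim(\delta V)^{2Hq}\int_{E_q(\delta)}G(\bu,\bt)\,d\bt+R^{-A}.
\end{equation}

\smallskip
{\bf Case 2: $H<1/2$.} Take the weight \eqref{w}. Choose $n\ge1$ with $r_{n+2}<R^{\varepsilon-1}\le r_{n+1}$, and put $\eta=r_{n+1}$ and $\delta=r_n$. Then $|\eta\xi_1|\gtrsim R^\varepsilon$, and
\[
\delta=r_{n+2}^{1/(1+\varepsilon)^2}\le R^{3\varepsilon-1}.
\]
Suppose again that $\delta V\le1$. Then $|u_j|\le2\eta^{-H}$ for all $j$.

Condition (b) of Proposition \ref{P:smooth} does not involve $\bs$. If it holds for some $j$, repeated integration by parts in $s_j$ shows that the $\bs$-integral is $O(R^{-A})$.

Suppose that (b) fails for every $j$. Then each point is an endpoint of a gap of length at most $\delta$ in one of the coordinates $2,\dots,N$. So these coordinates have at least $q$ such gaps in total. Choose a smooth even $\chi$ with $\mathbf 1_{[-2,2]}\le\chi\le\mathbf 1_{[-3,3]}$, put $\chi_{ij}=\chi((s_i-s_j)/\eta)$, and set
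\[
F_\Gamma=\Phi\,G\prod_{\{i,j\}\in\Gamma}\chi_{ij}\prod_{\{i,j\}\notin\Gamma}(1-\chi_{ij}).
\]
These functions sum to $\Phi G$. Hypothesis (1) of Proposition \ref{P:ibp} holds because $3\eta\le\delta$, and hypothesis (2) follows from case (a) of Proposition \ref{P:smooth}. The covering terms require $q$ further short gaps, now in the first coordinate. Hence
\begin{equation}\label{case2}
|\mathcal I(\xi,\bu)|\lesssim\int_{E_{2q}(\delta)}G(\bu,\bt)\,d\bt+R^{-A}.
\end{equation}

\smallskip
Insert \eqref{case1} or \eqref{case2} into \eqref{moment} and apply Proposition \ref{P:vertical}. When $\delta V\le1$ we have $1\le V\le1/\delta\le R$, so the error terms are absorbed by taking $A$ large. When $\delta V>1$ we use \eqref{vert}. In both cases we obtain
\[
\E|\widehat\nu(\xi,u)|^{2q}\lesssim V^{-qN}\min\{1,\delta V\}^{q\alpha},\qquad\E|Z_U(\xi,x)|^{2q}\lesssim V^{-qD}\min\{1,\delta V\}^{q\alpha}.
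\]
For $0\le\beta\le\alpha$ we have $\min\{1,\delta V\}^\alpha\le(\delta V)^\beta$. Moreover $\delta^{\beta/2}\le R^{3\varepsilon-\beta/2}$, since $\beta<3$ in Case 1 and $\beta\le2$ in Case 2. This gives \eqref{m:graph} and \eqref{m:level}. \qed

\section{Proof of Theorem \ref{th:obstruction}}\label{S:obstruction}

By countability, it suffices to fix $\beta>\alpha$ and a compact interval $I\subset(0,\infty)$, and to treat measures supported in $I^N$. Choose $\phi_0\in C_c^\infty(0,\infty)$ equal to $1$ on $I$. Put $\phi(t)=\prod_\ell\phi_0(t_\ell)$ and $f=\phi B_1$. For a continuous integrable function $F$ on $\R^N$, define
\[
\|F\|_*=\int|\widehat F(\xi)|\jb{\xi_1}^{-\beta/2}d\xi .
\]
If a compactly supported signed measure $\sigma$ satisfies \eqref{decay}, then Parseval's formula gives $|\int F\,d\sigma|\le C_\sigma\|F\|_*$.

We use the spectral representation
\[
K(a,a')=c_H\int_\R(e^{ia\lambda}-1)(e^{-ia'\lambda}-1)|\lambda|^{-1-2H}d\lambda,\qquad c_H>0.
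\]
The process $b(a)=B_1(a,1,\dots,1)$ is an fBm. Since $\widehat{\phi_0}$ is a Schwartz function,
\begin{equation}\label{omega}
\omega(\lambda):=\E|\widehat{\phi_0b}(\lambda)|^2=c_H\int\frac{|\widehat{\phi_0}(\lambda-\lambda')-\widehat{\phi_0}(\lambda)|^2}{|\lambda'|^{1+2H}}\,d\lambda'\lesssim\jb{\lambda}^{-1-2H}.
\end{equation}

\smallskip
{\bf Step 1: the test function.} Let $\vartheta\ne0$ be a real even Schwartz function on $\R$ such that $\widehat\vartheta$ is non-negative and supported in $\{1\le|\lambda|\le2\}$. For a large integer $\Lambda$, put
\[
y(a)=\int b(a+z/\Lambda)\vartheta(z)\,dz .
\]
This is a stationary Gaussian process with spectral density $S(\lambda)=c_H\widehat\vartheta(\lambda/\Lambda)^2|\lambda|^{-1-2H}$. We regard $y$ as a function of $t\in\R^N$ depending only on $t_1$. Then
\[
\E[y(t_1)B_1(t)]=c_H\Lambda^{-2H}\int\widehat\vartheta(\lambda)(1-e^{i\Lambda t_1\lambda})|\lambda|^{-1-2H}d\lambda\ \prod_{\ell\ge2}K(1,t_\ell).
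\]
Since $K(1,\cdot)>0$ on $I$, the Riemann--Lebesgue lemma gives $c>0$ such that, for large $\Lambda$,
\begin{equation}\label{positive}
\E[yf]\ge c\,\Lambda^{-2H}\quad\text{on }I^N.
\end{equation}

\smallskip
{\bf Step 2: truncation in the other coordinates.} Let $\psi_U$ now denote the one-dimensional version of the partition of unity of Section \ref{S:prelim}. For a vector $k=(k_2,\dots,k_N)$ of non-negative integers, write $|k|=\sum_\ell k_\ell$, and define $f_k$ by $\widehat{f_k}(\xi)=\widehat f(\xi)\prod_{\ell\ge2}\psi_{2^{k_\ell}}(\xi_\ell)$.

The process $\phi_0b$ is H\"older continuous of order $H$ in $L^2(\PP)$, and the convolution kernel of $\psi_U$ has mean zero for $U>1$. As the covariance of $f$ is a product, it follows that $\|f_k(t)\|_2\lesssim2^{-H|k|}$. Also $\|f_k(t)-f_k(s)\|_2\lesssim|t-s|^H$, uniformly in $k$. For $0<H'<H$, these two bounds give
\[
\|f_k(t)-f_k(s)\|_2\lesssim2^{-H'|k|}|t-s|^{H-H'}.
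\]
The same reasoning applies to $y$, with $\Lambda$ in place of $2^{|k|}$. Kolmogorov's continuity theorem for Gaussian fields now gives, for every $H'<H$,
\[
\Big\|\sup_{I^N}|f_k|\Big\|_2\lesssim2^{-H'|k|},\qquad\Big\|\sup_I|y|\Big\|_2\lesssim\Lambda^{-H'}.
\]
Fix a small $\kappa>0$, and let $g$ be the sum of the $f_k$ with $2^{|k|}\le\Lambda^{1+\kappa}$. Summing over the remaining $k$ and taking $H'$ close to $H$, we obtain
\begin{equation}\label{tail}
\E\sup_{I^N}|y(f-g)|\lesssim\Lambda^{-H'(2+\kappa)}(\log\Lambda)^N=o(\Lambda^{-2H}).
\end{equation}
We have $\widehat g=\mathfrak m\widehat f$, where $\mathfrak m=\mathfrak m(\xi_2,\dots,\xi_N)\ge0$ satisfies
\begin{equation}\label{cross}
\int\mathfrak m\prod_{\ell\ge2}\jb{\xi_\ell}^{-H-1/2}\,d\xi_2\cdots d\xi_N\lesssim\Lambda^{(1+\kappa)(1/2-H)_+}(\log\Lambda)^N .
\end{equation}

\smallskip
{\bf Step 3: the fluctuation.} Let $F=yg-\E[yg]$. Since $y$ depends only on $t_1$,
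\[
\widehat F(\xi)=\mathfrak m\int e^{-i\xi\cdot t}\phi(t)\big(y(t_1)B_1(t)-\E[y(t_1)B_1(t)]\big)\,dt .
\]
This integral is the element of the second Wiener chaos with kernel $\int e^{-i\xi\cdot t}\phi(t)\,y(t_1)\otimes B_1(t)\,dt$. Symmetrization does not increase the norm of a kernel, so
\begin{align*}
\E|\widehat F(\xi)|^2&\le2\mathfrak m^2\iint e^{-i\xi\cdot(t-s)}\phi(t)\phi(s)\,\E[y(t_1)y(s_1)]\,\E[B_1(t)B_1(s)]\,dt\,ds\\
&=2\mathfrak m^2\,(S*\omega)(\xi_1)\prod_{\ell\ge2}\omega(\xi_\ell).
\end{align*}
The function $S$ is $O(\Lambda^{-1-2H})$ and is supported in $\{\Lambda\le|\lambda|\le2\Lambda\}$. By \eqref{omega},
\[
(S*\omega)(\lambda)\lesssim\begin{cases}\Lambda^{-1-4H},&|\lambda|\le\Lambda/2,\\|\lambda|^{-1-2H},&|\lambda|>\Lambda/2.\end{cases}
\]
As $\beta>2$, this gives
\begin{equation}\label{first}
\int(S*\omega)(\lambda)^{1/2}\jb{\lambda}^{-\beta/2}d\lambda\lesssim\Lambda^{-2H}\big(\Lambda^{-1/2}+\Lambda^{1/2+H-\beta/2}\big).
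\end{equation}
Thus $\E\|F\|_*$ is bounded by a constant times the product of the right-hand sides of \eqref{cross} and \eqref{first}. Now
\[
(\tfrac12-H)_+<\tfrac12\qquad\text{and}\qquad\tfrac12+H+(\tfrac12-H)_+=\tfrac\alpha2<\tfrac\beta2 .
\]
So if $\kappa$ is small enough, then $\E\|F\|_*=o(\Lambda^{-2H})$.

Similarly, $\E|\widehat{y\phi}(\xi)|^2=(S*|\widehat{\phi_0}|^2)(\xi_1)\prod_{\ell\ge2}|\widehat{\phi_0}(\xi_\ell)|^2$. The bound \eqref{first} also holds with $|\widehat{\phi_0}|^2$ in place of $\omega$, so $\E\|y\phi\|_*=o(\Lambda^{-2H})$.

\smallskip
{\bf Step 4: conclusion.} Put
\[
\Xi_\Lambda=\|y\phi\|_*+\|F\|_*+\sup_{I^N}|y(f-g)|+\E\sup_{I^N}|y(f-g)| .
\]
By \eqref{tail} and Step 3, $\Lambda^{2H}\E\,\Xi_\Lambda\to0$. By Fatou's lemma, $\liminf_{\Lambda\to\infty}\Lambda^{2H}\Xi_\Lambda=0$ almost surely. This event is defined without reference to any measure.

Fix a sample path in this event. Let $\mu$ be any finite positive measure on $I^N$ such that $\mu$ and $B_1\mu$ satisfy \eqref{decay}. Integrate the identity
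\[
\E[yf]=y\phi B_1-F-y(f-g)+\E[y(f-g)]
\]
against $\mu$, writing the first term on the right as $\int y\phi\,d(B_1\mu)$. By \eqref{positive},
\[
c\,\Lambda^{-2H}\mu(I^N)\le C_\mu\,\Xi_\Lambda
\]
for all large $\Lambda$, where $C_\mu$ does not depend on $\Lambda$. Hence $\mu=0$. This proves Theorem \ref{th:obstruction}, and with it Theorems \ref{th:level} and \ref{th:graph}. \qed

\end{document}
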